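\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,top=2.5cm,bottom=2.5cm,right=2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\scp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Keplerian billiards beyond large energies]{Keplerian billiards beyond large energies: homoclinic orbits and conditions for chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
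\keywords{billiards, Kepler problem, homoclinic orbits, symbolic dynamics, topological entropy}

\begin{document}

\begin{abstract}
We study the billiard in a strictly convex domain of $\R^3$, or more generally of $\R^d$, with an attracting Keplerian centre inside. The known criteria for chaos in this model require a large energy. We replace this requirement by an explicit inequality $h>h_*$, which only rules out grazing trajectories and allows $h_*$ to be negative. For an open and dense set of domains, the billiard has a horseshoe at every energy of a prescribed half-line $[h_0,\infty)$ above $h_*$. For every analytic domain of $\R^3$ with a symmetry plane through the centre, the topological entropy is positive at all but finitely many of these energies, unless the section by that plane is an ellipse with a focus at the centre. In particular, among analytic bodies of revolution the only exceptions are the known integrable spheroids.
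\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a Kepler billiard a particle is attracted by a fixed mass placed inside a bounded domain, and is reflected elastically by the boundary. The system is integrable in an ellipse with a focus at the mass (\cite{Panov}), and in the spheroid obtained by rotating this ellipse about its major axis (\cite{TZ}). Other shapes are expected to produce chaos.

Proofs of this are available at large energies, where the mass acts as a small scatterer. A symbolic dynamics was constructed in the plane by Barutello, De Blasi and Terracini \cite{BDT}. In three dimensions, De Blasi \cite[Theorem 1.3]{DB} obtained a conjugation with the Bernoulli shift, for large energies, when the distance from the mass has two non-degenerate and non-antipodal critical points on the boundary. This is an open and dense condition. Baranzini, Barutello, De Blasi and Terracini \cite{BBDT} then proved chaos at large energies in every non-elliptic analytic strictly convex planar domain, except possibly for one position of the mass. These results say nothing below an unspecified energy threshold. Chaos at every non-negative energy is known for planar billiards with \emph{two} centres (Baranzini and Terracini \cite{BT}). It comes from trajectories winding around the orbit that joins the centres, and with a single centre there is no such orbit. For classical billiards, where the energy plays no role, generic chaos is studied in \cite{XZ,Bessa}.

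The purpose of this work is to remove the large-energy assumption for one centre. Let us fix some notation. Let $d\ge2$, let $\Sp$ be the unit sphere of $\R^d$, and put $n=d-1$. By a \emph{domain} we mean a bounded convex open set $D\ni0$ whose boundary $S$ is at least $C^3$ and has positive principal curvatures. We parametrise $S$ by $\Gamma(x)=r(x)x$, $x\in\Sp$, and use the $C^k$ topology of the radial function $r$. At energy $h$ the particle solves
\begin{equation}\label{eq:kepler}
z''=\nabla V(z),\qquad \frac12|z'|^2=V(z),\qquad V(z)=h+\frac{\mu}{|z|},\qquad \mu>0,
\end{equation}
with collisions regularised as usual. We call $F_h$ the first return map to $S$.

\begin{definition}\label{def:threshold}
Let $\nu(p)$ be the outer unit normal and $\kappa(p)$ the smallest principal curvature at $p\in S$. The \emph{convexity threshold} of $D$ is
\[
h_*(D)=\max_{p\in S}\left(\frac{\mu\scp{p,\nu(p)}}{2\kappa(p)|p|^3}-\frac{\mu}{|p|}\right).
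\]
A \emph{farthest point} is a point where $r$ attains its maximum $R$. It is \emph{simple} if it is the only one and is a non-degenerate critical point of $r$.
\end{definition}

The inequality $h>h_*(D)$ says that $D$ is strictly convex for the Jacobi metric (compare \cite{BT}). It is the condition that makes $F_h$ a diffeomorphism without grazing singularities. For a centred ball $h_*=-\mu/(2R)$, the energy of the circular orbits along the boundary. Our first result is that chaos is generic on this whole range at once, with no exceptional energy.

\begin{theorem}\label{thm:generic}
Let $d\geq 2$, $3\le k\le\infty$ and $h_0\in\R$. Among the $C^k$ domains with $h_*(D)<h_0$ there is an open and dense set on which the following holds for \emph{every} $h\ge h_0$. The map $F_h$ has a hyperbolic fixed point with a transverse homoclinic orbit. Hence an iterate of $F_h$ is conjugated, on a compact hyperbolic set, to the Bernoulli shift on two symbols.

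For a residual set of $C^k$ domains, the same holds for every $h>h_*(D)$.
\end{theorem}

The second result needs no genericity. A two-dimensional plane $\Pi\ni0$ is called \emph{invariant} if $\nu(p)\in\Pi$ for all $p\in S\cap\Pi$. Examples are the symmetry planes through the origin when $d=3$, and the whole plane when $d=2$. A \emph{focused ellipse} is an ellipse with a focus at the origin, centred circles included.

\begin{theorem}\label{thm:analytic}
Let $D$ be a real-analytic domain with an invariant plane $\Pi$, and suppose that $S\cap\Pi$ is not a focused ellipse. Then, for every $h_0>h_*(D)$, the map $F_h$ has positive topological entropy for all $h\ge h_0$ with at most finitely many exceptions.
\end{theorem}

\begin{corollary}\label{cor:revolution}
In $\R^3$, the conclusion of Theorem \ref{thm:analytic} holds
\begin{enumerate}
\item for every analytic domain of revolution and every position of the mass, except for prolate spheroids with the mass at a focus and balls with the mass at the centre;
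\item for every triaxial ellipsoid with the mass on a principal plane.
\end{enumerate}
\end{corollary}

The exceptions in (1) are the integrable billiards of \cite{TZ}. For $d=2$, Theorem \ref{thm:analytic} needs neither the large energy nor the exceptional position of \cite{BBDT}.

Both proofs start from one observation. By Lambert's theorem, the collision-ejection orbit through a farthest point maximises the action per bounce at every energy. For Theorem \ref{thm:generic} we show that, when the farthest point is simple, this orbit always has infinitely many homoclinics. The main obstacle is that the action is two-valued, and that antipodal points are joined by a whole sphere of arcs. We encode all the arcs in one smooth function of broken geodesics of $\Sp$, and then adapt the multibump scheme of \cite{CZR,Sere,CS}. A dimension count shows that in a generic domain at most one of these homoclinics, up to time reversal, is degenerate at each energy. It uses changes of the curvature at a single impact point, as in \cite{Donnay,Bessa}.

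For Theorem \ref{thm:analytic}, a theorem of Angenent \cite{Ang} turns zero entropy into a separatrix connection. By analytic continuation, the connection exists either for a discrete set of energies or for all of them. At large energies it forces a family of triangles of constant perimeter, which is the situation left open in \cite{BBDT}. A Melnikov-type computation at the next order then identifies the ellipse.

We do not treat the refractive model or the non-convex star-shaped domains of \cite{DB}, and our conjugation concerns an iterate of $F_h$. We also do not decide whether the finitely many exceptions in Theorem \ref{thm:analytic} can occur.

\section{Analytical setting}\label{sec:setting}

From now on $h>h_*(D)$, so that $V>0$ on $\overline D\setminus\{0\}$.

\medskip
\paragraph{\textbf{The first return map}}
Suppose that a solution of \eqref{eq:kepler} is tangent to $S$ at $p$. Its signed distance from $S$, positive outside, has second derivative at least
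\begin{equation}\label{eq:convex}
2V(p)\kappa(p)-\frac{\mu\scp{p,\nu(p)}}{|p|^3}>0 .
\end{equation}
So the solution is outside $\overline D$ just before and just after the tangency. Let
\[
M_h=\{(p,w): p\in S,\ |w|^2=2V(p),\ \scp{w,\nu(p)}<0\}.
\]
A solution starting in $M_h$ is unbounded or periodic, so it meets $S$ again, and by \eqref{eq:convex} the first meeting is transverse. Reflecting the velocity there defines $F_h:M_h\to M_h$.

Collisions cause no loss of regularity. Indeed, in the time $ds=dt/|z|$ the motion solves the linear equation $d^2z/ds^2=2hz-\mu e$, where $e$ is the constant eccentricity vector. Thus $F_h$ is a $C^2$ diffeomorphism, which depends continuously on $(r,h)$ in the local $C^1$ topology. If $r$ is analytic, it is analytic in the point and in $h$. By \eqref{eq:convex} it extends continuously, as the identity, to the vectors tangent to $S$. Topological entropy refers to this extension.

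\medskip
\paragraph{\textbf{Keplerian arcs and their action}}
Put $s_h=\mu/|h|$ if $h<0$ and $s_h=\infty$ otherwise. For $0\le s\le s_h$ and $x,y\in\Sp$ define
\[
u(s)=\int_0^s\sqrt{2\left(h+\frac\mu t\right)}\,dt,\qquad
X_\pm(x,y)=\frac{r(x)+r(y)\pm|\Gamma(x)-\Gamma(y)|}{2}.
\]
If $\theta=\theta(x,y)$ is the spherical distance, then
\begin{equation}\label{eq:product}
X_++X_-=r(x)+r(y),\qquad X_+X_-=r(x)r(y)\cos^2(\theta/2).
\end{equation}
We label the Keplerian arcs by the geodesics of $\Sp$ shorter than $2\pi$, that is, by
\[
\G=\{\gamma=(x,\xi)\in T\Sp:|\xi|<2\pi\},\qquad y=\exp_x\xi .
\]
The next two statements are proved in Appendix \ref{sec:app}.

\begin{proposition}\label{prop:arcs}
One has $X_+<s_h$ on $\Sp\times\Sp$. To each $\gamma\in\G$ there corresponds a solution of \eqref{eq:kepler} from $\Gamma(x)$ to $\Gamma(y)$, which runs inside $D$ and has end velocities $w_0,w_1$ transverse to $S$. For $\xi=0$ it is the collision-ejection arc. Moreover:
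\begin{enumerate}
\item its action $\int|z'|^2dt$ is $L(\gamma)=u(X_+)+\sgn(\pi-|\xi|)\,u(X_-)$;
\item $L$ is $C^3$, it is analytic in $(\gamma,h)$ if $r$ is analytic, and $dL=\scp{w_1,d\Gamma(y)}-\scp{w_0,d\Gamma(x)}$;
\item $\Psi(\gamma)=(\Gamma(x),w_0)$ is a $C^2$ diffeomorphism onto an open subset of $M_h$. If $d=2$ it is onto, and $\xi\to\pm2\pi$ corresponds to the two tangent directions.
\end{enumerate}
\end{proposition}

Let us set
\[
H=2u(R)-L,\qquad Y(x)=u(R)-u(r(x))\geq0 .
\]
The function $u$ is concave and increasing, $u(0)=0$, and $X_+\ge\max\{r(x),r(y)\}$. Therefore
\begin{equation}\label{eq:bounds}
H\ge Y(x)+Y(y),\qquad\text{and}\qquad H\le 2u(R)-u\big(r(x)+r(y)\big)\quad\text{if }|\xi|\le\pi,
\end{equation}
with equality in the first relation when $\xi=0$. Consider two steps with $|\xi|\le\pi$, the first starting and the second ending at a farthest point. By \eqref{eq:bounds} the sum of their values of $H$ is at most
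\begin{equation}\label{eq:beta}
\beta_0=4u(R)-2u(R+\min r)<2u(R).
\end{equation}
On the other hand $H\to2u(R)$ as $|\xi|\to2\pi$. This gap will keep all our trajectories away from grazing. Finally, in normal coordinates centred at a farthest point, Taylor's formula gives
\begin{equation}\label{eq:taylor}
H=Y(x)+Y(y)+g_0|x-y|^2+o(|x|^2+|y|^2),\qquad g_0=\tfrac14R^2|u''(R)|>0 .
\end{equation}

\medskip
\paragraph{\textbf{A smooth generating function}}
For $d\ge3$ the endpoints are not coordinates on $\G$ at $|\xi|=\pi$, so we add auxiliary variables. A \emph{link} is a point $\zeta=(\zeta_0,\dots,\zeta_4)\in\Sp^5$ with
\[
E(\zeta)=4\sum_{j=0}^3\theta(\zeta_j,\zeta_{j+1})^2<4\pi^2 .
\]
We write $x=\zeta_0$ and $y=\zeta_4$. Consecutive points of a link are never antipodal, so $E$ is smooth, and $E\ge\theta(x,y)^2$. We identify $\gamma\in\G$ with the link $\zeta_j=\exp_x(j\xi/4)$.

\begin{lemma}\label{lem:link}
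For every $\beta<2u(R)$ there is a $C^3$ function $\Lambda$ on links, invariant under reversal of the link, with the following properties.
\begin{enumerate}
\item $\Lambda\ge Y(x)+Y(y)+c\,(E-\theta(x,y)^2)$ for some $c>0$, and $\Lambda\to\infty$ as $E\to4\pi^2$.
\item The solutions of $\partial_{\zeta_1}\Lambda=\partial_{\zeta_2}\Lambda=\partial_{\zeta_3}\Lambda=0$ are the points of $\G$. The solutions of the linearised equations are the vectors tangent to $\G$.
\item If $\gamma\in\G$ satisfies $\Lambda(\gamma)\le\beta$ or $|\xi|\le\pi$, then at $\gamma$
\[
\Lambda=H,\qquad\partial_x\Lambda=\scp{w_0,d\Gamma(x)},\qquad\partial_y\Lambda=-\scp{w_1,d\Gamma(y)}.
\]
\item $\Lambda$ is a $C^\infty$ function of $(\zeta,h,R,r(x),r(y))$. If $2u(R)-\beta$ is fixed, the same function works for all $h$ in a compact interval and all nearby $r$.
\end{enumerate}
\end{lemma}

\section{Homothetic equilibrium trajectories and their homoclinics}\label{sec:homoclinic}

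In this section $D$ has a simple farthest point $x_*$. The collision-ejection arc through $\Gamma(x_*)$ is reflected into itself. It is a \emph{homothetic} trajectory in the terminology of \cite{DB}, and gives a fixed point $P$ of $F_h$. For $d=3$ and $h>0$, its hyperbolicity can also be read from \cite[Theorem 1.2]{DB}.

\begin{lemma}\label{lem:hyperbolic}
The point $P$ is hyperbolic, with positive eigenvalues. Its local stable manifold is a graph over a neighbourhood of $x_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, the linearised reflection law is $x_{k+1}+x_{k-1}=(2+g_0^{-1}D^2Y(x_*))x_k$, and $D^2Y(x_*)$ is positive definite. Each eigenvector $e$ of this matrix gives two solutions $\lambda^{\pm k}e$ with $0<\lambda<1$.
\end{proof}

Let $q_*$ be the constant sequence $x_*$, and consider the Hilbert manifold of the sequences $q\in\Sp^\Z$ with $\|q-q_*\|_{\ell^2}<\infty$. On the open set where every $\zeta_k(q)=(q_{4k},\dots,q_{4k+4})$ is a link, define
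\[
A(q)=\sum_{k\in\Z}\Lambda(\zeta_k(q)).
\]
Here we fix $\beta_0<\beta'<\beta<2u(R)$ and take $\Lambda$ from Lemma \ref{lem:link}. Since $Y(x)\ge c\,\theta(x,x_*)^2$, property (1) gives
\begin{equation}\label{eq:coercive}
\Lambda(\zeta)\ge c\sum_{j=0}^4|\zeta_j-x_*|^2,\qquad A(q)\ge c\|q-q_*\|^2 ,
\end{equation}
for some $c>0$. So the constant link is a non-degenerate minimum of $\Lambda$, with value $0$. The functional $A$ is $C^3$. The set $\{A\le\beta'\}$ is complete and $\nabla A$ is bounded on it, so the negative gradient flow $\eta^s$ is defined there for all $s\ge0$. Also, $A$ is invariant under the \emph{shifts} $q_j\mapsto q_{j+4m}$ and the \emph{reversals} $q_j\mapsto q_{4m-j}$.

Let $\K$ be the set of critical points $q\ne q_*$ with $\Lambda(\zeta_k(q))<\beta$ for all $k$. By Lemma \ref{lem:link}, the links of $q\in\K$ lie in $\G$, and the corresponding arcs obey the reflection law at the \emph{impact points} $x_k=q_{4k}$. Thus $(\Psi(\zeta_k(q)))_k$ is an orbit homoclinic to $P$, and it determines $q$. In the same way, the kernel of $D^2A(q)$ is identified with the square-summable orbits of the linearised map. Hence the homoclinic orbit is transverse if $q$ is non-degenerate.

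We use homology with $\Z_2$ coefficients. The \emph{critical groups} of an isolated critical point $p$ of a function $\phi$ are
\[
C_*(\phi,p)=H_*\big(\{\phi<\phi(p)\}\cup\{p\},\{\phi<\phi(p)\}\big).
\]
They are local, by excision. We need two standard facts about $C^2$ functions of finitely many variables (see \cite[Chapter I, \S5]{Chang} and \cite{Conley}):
\begin{itemize}
\item the critical groups of $\phi(\omega)+\phi(\omega')$ at $(p,p)$ are $C_*(\phi,p)\otimes C_*(\phi,p)$;
\item if $C_*(\phi,p)\ne0$, then every function sufficiently $C^1$-close to $\phi$ on a given neighbourhood of $p$ has a critical point in that neighbourhood.
\end{itemize}

\begin{theorem}\label{thm:infinite}
For every $h>h_*(D)$, the set $\K$ is infinite modulo shifts. In particular, $P$ has infinitely many homoclinic orbits.
\end{theorem}

\begin{proof}
Suppose that $\K$ is finite modulo shifts. Then for some $\ve>0$ distinct points of $\K\cup\{q_*\}$ are at distance at least $3\ve$.

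\smallskip\noindent\emph{Step 1: compactness.} Let $q^m,\tilde q^m\in\{A\le\beta'\}$ be two sequences along which $\nabla A\to0$, with $\|q^m-\tilde q^m\|\le2\ve$. We claim that $\|q^m-\tilde q^m\|\to0$.

First, $\sup_j|q^m_j-\tilde q^m_j|\to0$. Otherwise, after common shifts and along a subsequence, the two sequences would converge pointwise to distinct elements of $\K\cup\{q_*\}$ at distance at most $2\ve$. Next, join $q^m$ to $\tilde q^m$ by the shortest geodesic in each coordinate, and let $\phi(s)$, $s\in[0,1]$, be the value of $A$ along this path. By \eqref{eq:coercive}, all but a bounded number of links stay where the Hessian of $\Lambda$ is uniformly positive. So
\[
c\|q^m-\tilde q^m\|^2-C\sup_j|q_j^m-\tilde q_j^m|^2\le \phi'(1)-\phi'(0)\to0,
\]
which proves the claim.

The claim has two consequences. Taking $\tilde q^m$ equal to a critical point $\bar q\in\{A\le\beta'\}$, we find for each $\varrho\le\ve$ a number $b(\varrho)>0$ such that
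\begin{equation}\label{eq:shell}
\|\nabla A\|\ge b(\varrho)\quad\text{on }\{A\le\beta'\}\cap\{\varrho/2\le\|q-\bar q\|\le\varrho\}.
\end{equation}
Moreover, every flow line in $\{A\le\beta'\}$ converges. If one did not, there would be times $s_m,s_m'\to\infty$ at which its points have a fixed distance $\delta\in(0,\ve]$. Since $\|\nabla A\|^2$ is integrable along the line, we can change these times by at most $1$ so that $\nabla A\to0$ there. The points move by $o(1)$, and this contradicts the claim.

\smallskip\noindent\emph{Step 2: if $C_*(A,\bar q)=0$ for all $\bar q\in\K$, then $\{A<\beta'\}$ has the homology of a point.}
Let $a<a'$ be consecutive elements of the finite set formed by $\beta'$ and the critical values below it. For $A(q)<a'$, let $T(q)\in[0,\infty]$ be the first time at which $A(\eta^sq)\le a$. Put
\[
\mathcal R(q,s)=\eta^{\min\{s,T(q)\}}q,\qquad s\in[0,\infty].
\]
This is well defined by Step 1. The function $T$ is continuous except at the critical points of level $a$. So the continuity of $\mathcal R$ needs checking only where its value is such a point $\bar q$, and in that case $\eta^sq\to\bar q$. By \eqref{eq:shell}, a flow line which enters the open set
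\[
\{\|\cdot-\bar q\|<\varrho/2,\ A<a+\varrho\, b(\varrho)/2\}
\]
cannot leave the ball of radius $\varrho$ about $\bar q$ before reaching level $a$. As $\varrho$ is arbitrary, $\mathcal R$ is continuous. Thus $\{A<a'\}$ deformation retracts onto $\{A\le a\}$.

Let $\K_a$ be the discrete set of critical points of level $a$. The map $\eta^1$ is a homotopy equivalence from $(\{A\le a\},\{A<a\})$ to $(\{A<a\}\cup\K_a,\{A<a\})$. By excision, the homology of the latter pair is $\bigoplus_{\bar q\in\K_a}C_*(A,\bar q)$. Since $\{A\le0\}=\{q_*\}$, the assertion follows by induction on the levels.

\smallskip\noindent\emph{Step 3: $\{A<\beta'\}$ does not have the homology of a point.}
Fix a half great circle from $-x_*$ to $x_*$. For a unit vector $e\in T_{x_*}\Sp$, let $\iota(e)$ be the sequence whose only non-constant links are $(x_*,\pi e)\in\G$ and then the fixed half circle. By \eqref{eq:beta}, this defines a map $\iota:S^{n-1}\to\{A<\beta'\}$. Geodesic interpolation of the points $q_j$ gives a continuous map
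\[
\mathrm{ev}:\{A<\beta'\}\times(\R\cup\{\infty\})\to\Sp,\qquad \mathrm{ev}(q,\infty)=x_* .
\]
The composition $\mathrm{ev}\circ(\iota\times\mathrm{id}):S^{n-1}\times S^1\to\Sp$ has degree one modulo $2$, because it covers the complement of the fixed half circle exactly once. So $\iota_*[S^{n-1}]\ne0$. For $n=1$ this class is a sum of two points, and the conclusion is that the sublevel is disconnected.

We can therefore fix $\bar q\in\K$ with $C_*(A,\bar q)\ne0$.

\smallskip\noindent\emph{Step 4: gluing two copies of $\bar q$.}
Use normal coordinates at $x_*$. Cutting off the higher order terms of $\Lambda$, we obtain a function $\hat\Lambda$ on $(\R^n)^5$ which equals $\Lambda$ near $0$ and satisfies $c\le D^2\hat\Lambda\le C$. Let $U^+(x)$ be the minimum of $\sum_{k\ge0}\hat\Lambda(\zeta_k)$ over the half-sequences starting at $x$. Define $U^-(y)$ in the same way for the half-sequences ending at $y$, and $U_m(x,y)$ for the chains of $m$ links from $x$ to $y$.

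These functions are convex and $C^2$, and the minimisers are unique and depend continuously on the endpoints. Comparison with the zero sequence gives $\sum_k|\zeta_k|^2\le C(|x|^2+|y|^2)$ for the minimisers. So for small $x,y$ they lie where $\hat\Lambda=\Lambda$, uniformly in $m$. Moreover
\begin{equation}\label{eq:split}
U_m(x,y)\to U^+(x)+U^-(y)\qquad\text{in }C^1_{\rm loc}.
\end{equation}
Indeed, truncating the two half-infinite minimisers gives the pointwise upper bound. For the lower bound, some link of the minimising chain has $|\zeta_k|^2=O(1/m)$, and cutting the chain there costs $O(1/m)$. Pointwise convergence of differentiable convex functions to a differentiable limit implies convergence in $C^1_{\rm loc}$.

Take $N$ large and let $\bar\omega=(\bar q_{-4N},\dots,\bar q_{4N})$. For $\omega=(q_{-4N},\dots,q_{4N})$ near $\bar\omega$ put
\[
\phi(\omega)=U^-(q_{-4N})+\sum_{k=-N}^{N-1}\Lambda(\zeta_k)+U^+(q_{4N}).
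\]
Near $\bar q$, the functional $A$ is unchanged if $\Lambda$ is replaced by $\hat\Lambda$ in the two tails. The modified functional is uniformly convex in the tails, and its minimum over them is $\phi$. Hence $\bar\omega$ is an isolated critical point of $\phi$, and the linear homotopy of the tails to their minimisers gives $C_*(\phi,\bar\omega)\cong C_*(A,\bar q)\ne0$.

By \eqref{eq:split} and the two facts recalled above, the function
\[
\phi(\omega)+\phi(\omega')+U_m(q_{4N},q'_{-4N})-U^+(q_{4N})-U^-(q'_{-4N})
\]
has a critical point near $(\bar\omega,\bar\omega)$ for every large $m$. Completing it with the three minimisers, we obtain an element of $\K$ with two excursions away from $x_*$, separated by at least $m$ links. These elements form infinitely many shift classes, a contradiction.
\end{proof}

\section{Chaotic behaviour}\label{sec:chaos}

\subsection{Chaoticity of generic domains}

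We treat bounded intervals of energies first.

\begin{proposition}\label{prop:generic}
Let $D$ have a simple farthest point, and let $I\subset(h_*(D),\infty)$ be a compact interval. There are arbitrarily $C^\infty$-small perturbations of $r$ for which $P$ has a transverse homoclinic orbit at every $h\in I$.
\end{proposition}

\begin{proof}
Choose countably many cut-off functions supported in $\Sp\setminus\{x_*\}$, such that near each point of this set some of them equal $1$ and have arbitrarily small support. Multiply them by the monomials of degree at most two and by small positive constants, and call the results $\varphi_j$. Put
\[
r_t=r+\sum_jt_j\varphi_j,\qquad t\in(-1,1)^{\mathbb N},
\]
and give the parameters the uniform product measure. If the constants are small enough, all the $r_t$ are as close to $r$ as we wish and have the same simple farthest point. Lemma \ref{lem:link}(4) provides the functionals $A=A_{t,h}$ for $h$ near $I$. They are $C^3$ in $q$, $h$ and any finite set of the $t_j$, with derivatives continuous in $t$. The Hessian at a critical point is a positive definite operator plus one of finite rank, so it is Fredholm of index zero.

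Call two elements of $\K$ \emph{equivalent} if they differ by a shift or a reversal. By Theorem \ref{thm:infinite} there are always infinitely many classes. So it suffices to prove that, for almost every $t$, there is no $h\in I$ with two inequivalent degenerate points $q^1,q^2\in\K$. Let $(t,h,q^1,q^2)$ be such a configuration.

\smallskip\noindent\emph{Step 1: choice of an impact point.}
By Lemma \ref{lem:hyperbolic}, an impact point far in the future differs from $x_*$ and determines the whole orbit. The same holds in the past, by reversal. The finitely many remaining impact points are either equal to $x_*$ or at a positive distance from it.

It follows that, for large $k$, the point $\hat x^1=q^1_{4k}$ is not an impact point of $q^2$. It occurs only once among those of $q^1$, unless $q^1$ is fixed by a reversal. In that case the reversal is unique, and $\hat x^1$ occurs exactly twice, at mirrored places. Define $\hat x^2=q^2_{4k}$ likewise. A vector $v\in\ker D^2A(q^i)$ corresponds to a tangent vector of the stable manifold, so
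\begin{equation}\label{eq:unique}
v\in\ker D^2A(q^i),\quad v_{4k}=0\qquad\Longrightarrow\qquad v=0 .
\end{equation}

\smallskip\noindent\emph{Step 2: a submersion.}
We work in the exponential chart at $q^i$. If $q^i$ is not fixed by a reversal, let $Z^i=\tilde Z^i$ be the whole tangent space, and let $v^i$ be a unit vector of the kernel. If it is, the reversal acts linearly in the chart and commutes with the Hessian, so we can choose $v^i$ even or odd. Then let $Z^i$ be the space of even vectors, and $\tilde Z^i$ the space of vectors with the parity of $v^i$. Consider the map
\[
\mathcal E=\big(\nabla A(q^i),\,D^2A(q^i)v^i\big)_{i=1,2}\in Z^1\times\tilde Z^1\times Z^2\times\tilde Z^2,
\]
where $q^i$ now varies in $Z^i$ and $v^i$ in the unit sphere of $\tilde Z^i$. In these variables $\mathcal E$ is $C^1$ and Fredholm of index $-2$. We claim that its differential is onto once finitely many of the $t_j$ are also allowed to vary. It is enough to show that a vector $(a^i,b^i)_{i=1,2}$ orthogonal to all the variations is zero.

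Varying $v^i$ shows that $b^i$ lies in the kernel of the Hessian. A variation $\varphi$ of $r$ changes $A$, to first order, by $\sum_lc_l(q)\varphi(q_{4l})$. Here $c_l(q^i)\to-2u'(R)$ as $l\to\infty$, so we may assume $c_k(q^i)\ne0$. Take $\varphi$ supported close to $\hat x^i$. Its $2$-jet at $\hat x^i$ can be prescribed freely. If its $1$-jet vanishes, orthogonality reads
\[
c_k(q^i)\,D^2\varphi(\hat x^i)(v^i_{4k},b^i_{4k})=0 .
\]
In the symmetric case the mirrored place contributes an equal term, since $v^i$ and $b^i$ have the same parity. By \eqref{eq:unique} we have $v^i_{4k}\ne0$. So $b^i_{4k}=0$, and then $b^i=0$. Varying $q^i$ now shows that $a^i$ lies in the kernel. Taking $\varphi(\hat x^i)=0$ with $d\varphi(\hat x^i)$ arbitrary gives $a^i_{4k}=0$, hence $a^i=0$.

\smallskip\noindent\emph{Step 3: the dimension count.}
Let $J$ be the finite set of parameters given by Step 2. Surjectivity persists in a neighbourhood of our configuration. When the $t_j$ with $j\notin J$ are fixed and $h$ varies, the zeros of $\mathcal E$ in this neighbourhood form a $C^1$ manifold of dimension $|J|+1-2<|J|$. Its projection to $\R^J$ has measure zero. Projections of Borel sets are measurable, so by Fubini's theorem the corresponding set of $t$ is null. There are countably many symmetry types, and by separability the configurations of each type are covered by countably many such neighbourhoods. This concludes the proof.
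\end{proof}

Large energies are handled by the anti-integrable argument of \cite{DB} (see also \cite{BolTr}). We repeat it because we need transversality and local uniformity in $r$. With $\ve=\mu/h$, one has
\begin{equation}\label{eq:expansion}
\frac{u(s)}{\sqrt{2h}}=s+C_\ve+\frac\ve2\log s+O(\ve^2),\qquad C_\ve\to0,
\end{equation}
with all derivatives, on compact subsets of $s>0$. The constant $C_\ve$ does not depend on $s$.

\begin{lemma}\label{lem:large}
Suppose that $r$ has a simple farthest point $x_*$ and a non-degenerate critical point $\bar x\ne\pm x_*$. Then there are $h_1$ and a $C^3$ neighbourhood of $r$ in which $P$ has a transverse homoclinic orbit for all $h\ge h_1$.
\end{lemma}

\begin{proof}
Consider the arcs with $|\xi|<\pi$ whose endpoints are close to $\{x_*,\bar x\}$. By \eqref{eq:expansion}, the reflection law at $x_k$ takes the form $2\,dr(x_k)+O(\ve)=0$. The error is a function of $x_{k-1},x_k,x_{k+1}$, small in $C^1$ uniformly for nearby domains. By the contraction principle in $\ell^\infty$, these equations have exactly one solution near each sequence in $\{x_*,\bar x\}^\Z$, and their linearisation there is invertible in $\ell^\infty$.

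Take the sequence with a single entry $\bar x$. Any limit of shifts of this solution to infinity is a solution near the constant sequence, so by uniqueness it is the homothetic one. Hence the orbit is homoclinic to $P$. It is transverse because the linearised equations have no nonzero bounded solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal U(h_0)$ be the set of domains with $h_*<h_0$ which satisfy the hypothesis of Lemma \ref{lem:large} and have a transverse homoclinic orbit to $P$ for every $h\ge h_0$. This set is open: Lemma \ref{lem:large} covers $h\ge h_1$, the interval $[h_0,h_1]$ is compact, and transverse homoclinic orbits persist under small changes of $(r,h)$.

The hypothesis of Lemma \ref{lem:large} is open. It is also dense, as one sees by perturbing $r$ near a maximum point and near a minimum point. Given a domain that satisfies it, Proposition \ref{prop:generic} with $I=[h_0,h_1]$ gives arbitrarily close elements of $\mathcal U(h_0)$. So $\mathcal U(h_0)$ is dense. The conjugation with the shift follows from the Smale--Birkhoff homoclinic theorem \cite[\S6.5]{KH}.

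Finally, the union of $\mathcal U(h_0)$ with the complement of the closure of $\{h_*<h_0\}$ is open and dense among all domains. The intersection of these sets over $h_0\in\mathbb Q$ is the required residual set.
\end{proof}

\subsection{Chaoticity of analytic domains with an invariant plane}

The billiard in $D\cap\Pi$ is a subsystem of the billiard in $D$, and $h_*(D\cap\Pi)\le h_*(D)$. To prove Theorem \ref{thm:analytic} we may thus assume that $d=2$, and that $r$ is analytic and not constant.

We lift the polar angle to $\R$. Then $H(x,y)$ is a symmetric analytic function on the strip $|y-x|<2\pi$, and the billiard trajectories are the solutions of
\begin{equation}\label{eq:EL}
\partial_2H(x_{k-1},x_k)+\partial_1H(x_k,x_{k+1})=0 .
\end{equation}
By Proposition \ref{prop:arcs}(3) the mixed derivative $\partial_{12}H$ never vanishes, and by \eqref{eq:taylor} it is negative. So $F_h$ extends to an area-preserving twist homeomorphism of a closed annulus, with $y-x=\pm2\pi$ on the two boundary circles.

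We call $f:I\to I$ an \emph{invariant graph} over an interval $I$ if it is continuous and increasing and its forward orbits solve \eqref{eq:EL}. The following is the classical calibration argument of Weierstrass.

\begin{lemma}\label{lem:calibration}
Let $f$ be an invariant graph, and let $W'(x)=-\partial_1H(x,f(x))$. There is a constant $c$ such that
\[
H(x,y)\ge c+W(y)-W(x)\qquad\text{for }x\in I,\ y\in f(I),\ |y-x|<2\pi,
\]
with equality exactly when $y=f(x)$. If $f$ fixes a farthest point, then $c=0$.
\end{lemma}

\begin{proof}
Both partial derivatives of $H(x,y)+W(x)-W(y)$ vanish on the graph of $f$, which is rectifiable. So this function equals a constant $c$ on the graph. Since $\partial_{12}H<0$, its derivative in $x$ has the sign of $f(x)-y$, which gives the inequality. The last statement follows from $H(x,x)=2Y(x)$.
\end{proof}

Fix consecutive farthest points $x_-<x_+\le x_-+2\pi$. A \emph{connection} is an invariant graph $f$ which maps $[x_-,x_+]$ onto itself and satisfies $f(x)>x$ in the interior. Let $\mathcal C$ be the set of energies $h>h_*$ at which a connection exists.

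By Lemma \ref{lem:calibration}, all the non-constant orbits of a connection have the same action
\begin{equation}\label{eq:minimal}
m_h=\sum_{k\in\Z}H(x_k,x_{k+1}),
\end{equation}
and this is the least action of a sequence in $[x_-,x_+]$ going from $x_-$ to $x_+$.

\begin{lemma}\label{lem:entropy}
If $F_h$ has zero topological entropy, then $h\in\mathcal C$.
\end{lemma}

\begin{proof}
Angenent \cite{Ang} proved that an area-preserving twist homeomorphism of the closed annulus with zero entropy has an essential invariant circle of every rotation number between those of the boundary circles. Take rotation number zero. By Birkhoff's theorem the circle is a graph, so it defines an invariant graph $f$ from $\R$ onto $\R$, with a fixed point. Lemma \ref{lem:calibration} gives $2Y\ge c$, with equality exactly at the fixed points. These are therefore exactly the farthest points. Since $H$ is symmetric, $f^{-1}$ is an invariant graph too, and one of $f$, $f^{-1}$ restricts to a connection.
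\end{proof}

For a non-degenerate farthest point, the next lemma is the analytic stable manifold theorem with parameters. The degenerate case is proved in Appendix \ref{ssec:parabolic}.

\begin{lemma}\label{lem:tails}
Let $\bar h>h_*$. There are open intervals $J_\pm\subset(x_-,x_+)$, with an endpoint at $x_\pm$, and invariant graphs $f_\pm(\cdot,h)$ over $J_\pm$, whose orbits converge monotonically to $x_\pm$. They are defined for $h$ near $\bar h$ and are analytic in $(x,h)$.
\end{lemma}

\begin{proposition}\label{prop:continuation}
Either $\mathcal C=(h_*,\infty)$, or $\mathcal C$ has no accumulation point in $(h_*,\infty)$.
\end{proposition}

\begin{proof}
We first show that $\mathcal C$ is closed in $(h_*,\infty)$. A connection satisfies $H(x,f(x))\le m_h\le\beta_0$. By \eqref{eq:beta} its graph lies in a strip $0\le y-x\le2\pi-\delta$, with $\delta>0$ locally uniform in $h$. Subtracting the equations \eqref{eq:EL} at two points $x<\tilde x$ and using $\partial_{12}H<0$, we get
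\[
\big(f(\tilde x)-f(x)\big)+\big(f^{-1}(\tilde x)-f^{-1}(x)\big)\le C(\tilde x-x).
\]
So connections are bi-Lipschitz, locally uniformly in $h$. A limit of connections is then an invariant graph $f\ge\mathrm{id}$. By Lemma \ref{lem:calibration} it has no interior fixed point, so it is a connection.

Now let $\bar h\in\mathcal C$. For $h\in\mathcal C$ near $\bar h$, we claim that $f=f_+$ on $J_+$ and $f^{-1}=f_-$ on $J_-$. Extend $f_+$ by $f_+(x_+)=x_+$. Let $W,W_+$ be the functions of Lemma \ref{lem:calibration} for $f,f_+$, normalised to vanish at $x_+$. Summing the inequality for each graph along the orbits of the other gives $W=W_+$ near $x_+$. So $f=f_+$ near $x_+$. This extends to $J_+$, because the graph of $f$ is invariant under the inverse dynamics. The proof at $x_-$ is the same.

Fix a compact interval $B\subset J_-$ whose interior contains a fundamental domain of $f_-(\cdot,\bar h)$. For $x\in B$, let $x_k(x,h)$ be the solution of \eqref{eq:EL} with $x_{-1}=f_-(x,h)$ and $x_0=x$. It is analytic in $(x,h)$, and $x_k(x,\bar h)=f^k(x)$. Choose $N$ with $x_N(B,\bar h)\subset J_+$. For $h$ near $\bar h$ we still have $x_N\in J_+$, and also $\partial_xx_k>0$ and $x_k>x_{k-1}$ for $0\le k\le N$.

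It follows that $h\in\mathcal C$ if and only if
\[
x_{N+1}(x,h)-f_+(x_N(x,h),h)=0\qquad\text{for all }x\in B .
\]
Necessity is the claim above. For sufficiency, all the maps $x_k(\cdot,h)$ are then increasing, the images of a fundamental domain tile $(x_-,x_+)$, and $x_k\mapsto x_{k+1}$ defines a connection. The left-hand side is analytic in $h$. Hence an accumulation point of $\mathcal C$ is an interior point of $\mathcal C$, and the accumulation points form an open and closed subset of $(h_*,\infty)$.
\end{proof}

\begin{proposition}\label{prop:ellipse}
If $\mathcal C$ is unbounded, then $S$ is a focused ellipse.
\end{proposition}

\begin{proof}
Put $x_-=0$ and let $h\to\infty$ in $\mathcal C$. The function $H/\sqrt{2h}$ converges uniformly to the $C^1$ function
\[
H_\infty(x,y)=\begin{cases}2R-r(x)-r(y),&|y-x|\le\pi,\\ 2R-|\Gamma(x)-\Gamma(y)|,&\pi\le|y-x|<2\pi.\end{cases}
\]

\smallskip\noindent\emph{Step 1: the limit orbits.}
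Fix $0<\alpha<\min\{\pi,x_+\}$ with $r'(\alpha)\ne0$, and let $(x_k)$ be the orbit of the connection with $x_0=\alpha$. By minimality and \eqref{eq:bounds},
\[
2Y(x_{-1})+Y(\alpha)\le\sum_{k<0}H(x_k,x_{k+1})\le H(0,\alpha).
\]
Dividing by $\sqrt{2h}$, we get $r(x_{-1})\to R$, that is, $x_{-1}\to0$. Along a subsequence $x_1$ converges to some $\psi\in[\alpha,x_+]$. Then $\alpha$ is a local minimum of $x\mapsto H_\infty(0,x)+H_\infty(x,\psi)$. If $\psi-\alpha\le\pi$, the derivative of this function at $\alpha$ would be $-2r'(\alpha)\ne0$. So $\psi>\alpha+\pi$, and the argument used for $x_{-1}$ gives $x_2\to x_+$.

If $x_+<2\pi$, we could have chosen $\alpha>x_+-\pi$, which is incompatible with $\psi>\alpha+\pi$. Hence $x_+=2\pi$.

For $0\le x<y\le2\pi$ with $\pi\le y-x<2\pi$, the chain $(0,x,y,2\pi)$ has limit action $4R-2X_+(x,y)$. By minimality, the maximum $X$ of $X_+$ over these pairs is attained at $(\alpha,\psi)$.

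\smallskip\noindent\emph{Step 2: the next order.}
None of the three steps of the chain $(0,\alpha,\psi,2\pi)$ has antipodal ends. So $X_-$ is bounded away from zero near these steps, and \eqref{eq:expansion} applies. By \eqref{eq:product}, the action of this chain divided by $\sqrt{2h}$ is
\begin{equation}\label{eq:melnikov}
4R-2X+2C_\ve+\ve\log\left|\frac{R^2\cos\frac{\psi-\alpha}2}{X\cos\frac\alpha2\cos\frac\psi2}\right|+o(\ve).
\end{equation}
This bounds $m_h/\sqrt{2h}$ from above. It also bounds it from below. Indeed, keep in \eqref{eq:minimal} only the three steps from $x_{-1}$ to $x_2$. Their terms of order zero add up to at least $4R-2X_+(\alpha,x_1)\ge4R-2X$, and the coefficient of $\ve$ converges to the one in \eqref{eq:melnikov}.

Since $m_h$ does not depend on $\alpha$, neither does the logarithm in \eqref{eq:melnikov}. To see this, fix a subsequence for one value of $\alpha$ and refine it for each other value. Put $t=\tan(\alpha/2)>0$ and $s=-\tan(\psi/2)\ge0$. The inequality $\psi-\alpha>\pi$ means $ts<1$, and the argument of the logarithm is $R^2(1-ts)/X$. Therefore $ts=c$, for a constant $c\in[0,1)$.

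\smallskip\noindent\emph{Step 3: the shape of $S$.}
Let $G=X/r-1$. For $x$ near $\alpha$, formula \eqref{eq:product} gives
\[
G(x)G(\psi)-\sin^2\frac{\psi-x}2=\frac{(X-X_+(x,\psi))(X-X_-(x,\psi))}{r(x)r(\psi)}\ge0,
\]
with equality at $x=\alpha$. In particular $G(\alpha)\ne0$, and differentiation at $x=\alpha$ yields
\[
\frac{G'(\alpha)}{G(\alpha)}=-\cot\frac{\psi-\alpha}2=\frac{1-ts}{t+s}=\frac{(1-c)\,t}{t^2+c}.
\]
On an interval where $r'\ne0$, this integrates to $G(\alpha)=C\big(\sin^2(\alpha/2)+c\cos^2(\alpha/2)\big)$. So $1/r$ is an affine function of $\cos\alpha$ on that interval, and by analyticity on the whole circle. Thus $S$ is a closed conic with a focus at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
By Proposition \ref{prop:ellipse}, the set $\mathcal C$ is bounded. By Proposition \ref{prop:continuation}, it then has no accumulation point in $(h_*,\infty)$. So $\mathcal C\cap[h_0,\infty)$ is finite, and outside $\mathcal C$ the entropy is positive by Lemma \ref{lem:entropy}.
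\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:revolution}]
(1) A meridian plane through the mass is invariant, so we may assume that its section is a focused ellipse. The axis of revolution is an axis of this ellipse. If it contains the mass, we are in one of the excluded cases. Otherwise $S$ is an oblate spheroid and the mass lies in the equatorial plane, away from the centre. This plane is invariant, and its section is not a focused ellipse.

(2) If the mass is a focus of one principal section, it lies on an axis, and hence in a second principal plane. Since the three semi-axes are distinct, it is not a focus of the second section.
\end{proof}

\appendix
\section{Analytical preliminaries}\label{sec:app}

\subsection{Existence of the inner arcs}

The formula for $L$ is the version of Lambert's theorem for the action; see \cite{Albouy} for its history. We derive it through the Levi-Civita map, which also lets us prove that the arcs stay in $D$.

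\begin{proof}[Proof of Proposition \ref{prop:arcs}]
Let $\sn$ solve $\ddot{\sn}=2h\sn$ with $\sn(0)=0$ and $\dot{\sn}(0)=1$. If $h<0$, let $T_*=\pi/\sqrt{2|h|}$ be its first positive zero. Otherwise put $T_*=\infty$. Suppose that a complex function $\lambda(\tau)$ satisfies
\begin{equation}\label{eq:LC}
\ddot\lambda=2h\lambda,\qquad|\dot\lambda|^2-2h|\lambda|^2=2\mu .
\end{equation}
Then $z=\lambda^2$, with $dt=2|\lambda|^2d\tau$, is a regularised solution of \eqref{eq:kepler}, and its action is $2\int|\dot\lambda|^2d\tau$.

\smallskip\noindent\emph{Construction.}
Let $\vartheta=|\xi|$. Identify a plane containing $x$ and $\xi$ with $\mathbb C$, so that $x=1$ and $\xi=i\vartheta$. Put
\[
\lambda_0=-\sqrt{r(x)},\quad\lambda_1=\sqrt{r(y)}\,e^{i\vartheta/2},\quad a=\sqrt{X_+},\quad b=\sgn(\pi-\vartheta)\sqrt{X_-}.
\]
By \eqref{eq:product}, $|\lambda_0|^2+|\lambda_1|^2=a^2+b^2$ and $\scp{\lambda_0,\lambda_1}=-ab$. Suppose that a real solution of \eqref{eq:LC} goes from $-b$ to $a$ in a time $T\in(0,T_*)$, and define
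\begin{equation}\label{eq:arc}
\lambda(\tau)=\frac{\sn(T-\tau)\lambda_0+\sn(\tau)\lambda_1}{\sn(T)},\qquad0\le\tau\le T .
\end{equation}
The energy $|\dot\lambda|^2-2h|\lambda|^2$ and the action of \eqref{eq:arc} are symmetric under the exchange of $\lambda_0$ and $\lambda_1$. So, for fixed $T$, they depend only on $|\lambda_0|^2+|\lambda_1|^2$ and $\scp{\lambda_0,\lambda_1}$, and they agree with those of the real solution. Thus $\lambda^2$ is a Keplerian arc from $\Gamma(x)$ to $\Gamma(y)$.

We always have $X_-\le R<s_h$. If also $X_+\le s_h$, define $\tau_a,\tau_b\in[-T_*/2,T_*/2]$ by $\sqrt{2\mu}\sn(\tau_a)=a$ and $\sqrt{2\mu}\sn(\tau_b)=b$. The real solution $\sqrt{2\mu}\sn(\tau-\tau_b)$ allows the choice $T=\tau_a+\tau_b$, and its action is $u(a^2)+\sgn(b)u(b^2)$. This defines the arc of $\gamma$ and proves (1). For $\xi=0$ it is the collision-ejection arc. For $\xi\ne0$ the curve \eqref{eq:arc} stays in the convex cone spanned by $\lambda_0$ and $\lambda_1$. So the arc has no collision, and it sweeps the angle $2\pi-\vartheta$ in the direction opposite to $\xi$.

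\smallskip\noindent\emph{Confinement.}
In a continuous family of arcs \eqref{eq:arc}, being contained in $\overline D$ is a closed condition. It is also open, since by \eqref{eq:convex} such an arc meets $S$ only at its ends, and transversally. It holds for $\xi=0$. So it holds in every connected family that contains a collision-ejection arc.

Suppose now that $h<0$ and that $X_+\ge s_h$ for some pair of points. Along a shortest geodesic joining them, let $\vartheta_1\in(0,\pi]$ be the first value at which $X_+=s_h$. Let $\vartheta$ increase from $0$ to $\vartheta_1$ with $T=\tau_a+\tau_b$, and then decrease towards $0$ with $T=T_*-\tau_a+\tau_b$. The second choice is allowed because $0\le b<a$ and $\sn(T_*-\tau_a)=\sn(\tau_a)$. The two choices agree at $\vartheta_1$, so all these arcs lie in $\overline D$. At the end of the family $T\to T_*$, which is the period of $z$. A limit of these arcs is a whole periodic orbit in $\overline D$ passing through $\Gamma(x)$, and this contradicts \eqref{eq:convex}. Hence $X_+<s_h$ everywhere. The arcs are thus defined on the connected set $\G$, and they all lie in $\overline D$.

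\smallskip\noindent\emph{Regularity.}
The function $b\mapsto\sgn(b)u(b^2)$ is analytic. For $\xi\ne0$ the endpoints are distinct, so $a$ and $b=\sqrt{r(x)r(y)}\cos(\vartheta/2)/a$ are as regular as $r$. For $|\xi|<\pi$, the sum $u(X_+)+u(X_-)$ is even in $|\Gamma(x)-\Gamma(y)|$, so it is an analytic function of $h$, $r(x)+r(y)$ and $|\Gamma(x)-\Gamma(y)|^2$. This gives the regularity of $L$. The formula for $dL$ is the first variation of the Maupertuis action when $\xi\ne0$, and extends to $\xi=0$ by continuity.

The map $\Psi$ is $C^2$: this follows from \eqref{eq:arc} when $\xi\ne0$, and from the formula for $dL$ near $\xi=0$. We can recover $\xi$ from the direction of rotation of the arc and the angle it sweeps, and near $\xi=0$ from $\xi=\exp_x^{-1}y$. These data are $C^2$ functions of the initial condition. So $\Psi$ is an injective local diffeomorphism. Finally, as $\vartheta\to2\pi$ we have $T\to0$, so the arc shrinks to a point and becomes tangent to $S$. For $d=2$ the two signs of $\xi$ give the two tangent directions, and hence $\Psi$ is onto.
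\end{proof}

\subsection{Construction of the generating function}

\begin{proof}[Proof of Lemma \ref{lem:link}]
Let $L_+=u(X_+)+u(X_-)$ and
\[
K(x,y)=\frac{u(X_-)}{\cos(\theta/2)}=\frac{u(X_-)}{\sqrt{X_-}}\sqrt{\frac{r(x)r(y)}{X_+}} .
\]
The function $u(s)/\sqrt s$ is analytic and positive, also at $s=0$. So $K$ is positive and continuous on $\Sp\times\Sp$, and $C^3$ off the diagonal. On the diagonal $2K=L_+$.

Fix a small $\theta_0>0$. Using a cut-off in $\theta$, interpolate between $K$ and a large constant to get a symmetric $C^3$ function $\tilde K\ge K$ which equals $K$ for $\theta\ge\theta_0$. Choose a smooth function $\sigma$ on $[0,4\pi^2)$ with $\sigma'\le-c<0$, such that $\sigma(E)=\cos(\sqrt E/2)$ for $\sqrt E\le2\pi-\theta_0$ and $\sigma\to-\infty$ as $E\to4\pi^2$. Define
\[
\Lambda(\zeta)=2u(R)-L_+(x,y)+\tilde K(x,y)\big(\cos(\theta/2)-\sigma(E(\zeta))\big).
\]
For $\theta<\pi$ each term is $C^3$. For $\theta>\theta_0$ the singular terms cancel, since there
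\[
\Lambda=2u(R)-u(X_+)-K\sigma(E).
\]
So $\Lambda$ is $C^3$ everywhere. Property (1) follows from $\cos(\theta/2)=\sigma(\theta^2)$ and \eqref{eq:bounds}.

The inner points enter only through $E$, and $\sigma'\ne0$. So the equations in (2) are equivalent to $\exp_{\zeta_j}^{-1}\zeta_{j-1}+\exp_{\zeta_j}^{-1}\zeta_{j+1}=0$ for $j=1,2,3$. These equations, and their linearisations, determine $\zeta_2,\zeta_3,\zeta_4$ from $\zeta_0,\zeta_1$. This proves (2).

On the part of $\G$ where $|\xi|<2\pi-\theta_0$, the two formulas above give $\Lambda=H$. Where $|\xi|\ne\pi$ the endpoints are local coordinates on $\G$, so the derivatives in (3) follow from (2) and Proposition \ref{prop:arcs}. They extend to $|\xi|=\pi$ by continuity. If instead $|\xi|\ge2\pi-\theta_0$, then $\theta\le\theta_0$ and
\[
\Lambda\ge2u(R)-L_++2K\cos(\theta_0/2).
\]
The right-hand side tends uniformly to $2u(R)$ as $\theta_0\to0$, so it exceeds $\beta$ for small $\theta_0$. This proves (3). All the choices are uniform for $h$ in a compact interval and for nearby $r$, which gives (4).
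\end{proof}

\subsection{Degenerate farthest points}\label{ssec:parabolic}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
We use the standard blow-up and Lyapunov--Perron method for parabolic points. Place the farthest point at $0$ and work on the side $x>0$. Let $Y$ vanish to order $2m$, with $m\ge2$; this order does not depend on $h$. By symmetry and \eqref{eq:taylor}, $H=Y(x)+Y(y)+g(x,y)(x-y)^2$, with $g$ analytic and $g(0,0)>0$. After a linear rescaling of $x$, analytic in $h$, equation \eqref{eq:EL} for $\Delta_k=x_k-x_{k+1}$ becomes
\[
\Delta_{k+1}=\Delta_k-m\,x_{k+1}^{2m-1}+O(|x_k|^{2m}+|\Delta_k|^2).
\]
The substitution $\Delta_k=x_k^m(1+v_k)$ gives
\begin{equation}\label{eq:blowup}
x_{k+1}=x_k-x_k^m(1+v_k),\qquad v_{k+1}=(1+e_k)v_k+\rho(x_k,v_k,h),\qquad e_k=2m\,x_k^{m-1},
\end{equation}
where $\rho$ is holomorphic and $|\rho|\le C|x|^{m-1}(|v|^2+|x|)$.

Let $\delta$ be small. Take complex $h$ near $\bar h$, complex $x_0$ with $0<|x_0|<\delta^2$ and $|\arg x_0|<\pi/(8m)$, and a complex sequence $v$ with $\|v\|_\infty<\delta$. Define $x_k$ by the first equation in \eqref{eq:blowup}. Then
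\[
x_{k+1}^{1-m}=x_k^{1-m}+(m-1)(1+O(\delta)).
\]
By induction $|\arg e_k|<\pi/8$ and $|x_k|$ decreases to $0$. In particular $|1+e_k|\ge1+|e_k|/2$. Put
\[
(\mathcal Tv)_k=-\sum_{j\ge k}\rho(x_j,v_j,h)\prod_{i=k}^j(1+e_i)^{-1}.
\]
The sum $\sum_{j\ge k}|e_j|\prod_{i=k}^j(1+|e_i|/2)^{-1}$ telescopes and is at most $2$. So $\|\mathcal Tv\|_\infty\le C\delta^2\le\delta/4$, and $\mathcal T$ is holomorphic in $(v,x_0,h)$. By Cauchy's estimate it is a contraction of the ball of radius $\delta/2$. Its fixed point solves \eqref{eq:blowup}, is holomorphic in $(x_0,h)$, and is real for real data.

The required graph is the map $x_0\mapsto x_1$. By uniqueness of the fixed point, its iterates are the points $x_k$, which solve \eqref{eq:EL} and decrease to $0$. It is injective, because $F_h$ is invertible, and hence it is increasing.
\end{proof}

\end{document}
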